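\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Proj}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\iu}{\mathtt i}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universality of toric Stokes data]
{Universality of the integral Stokes data in the quantum cohomology of toric orbifolds}
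\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iritani showed that the Stokes matrices of the quantum cohomology of a weak Fano toric orbifold are integral. We prove a converse. Every upper unitriangular integer matrix is a principal submatrix of a Stokes matrix of a toric Fano manifold, and also of a weighted projective plane. On the level of categories, we show that the exceptional collections formed by Lefschetz thimbles of Fermat cubics are exactly those defined over $\Q$. In particular, every smooth projective variety over $\Q$ with a full exceptional collection is homologically mirror to a polynomial over a disc.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The quantum differential equation of a smooth projective variety or orbifold $\cX$,
\[
\Bigl(z\frac{\partial}{\partial z}-\frac1z E\circ_\tau+\mu\Bigr)s=0,
\]
has an irregular singularity at $z=0$. When $E\circ_\tau$ has distinct eigenvalues, the singularity is described by an upper unitriangular \emph{Stokes matrix}. Dubrovin \cite{Du98} conjectured that this is the Gram matrix of a full exceptional collection. The expected reason is the $\hGamma$-integral structure of Iritani \cite{Iri} and Katzarkov--Kontsevich--Pantev \cite{KKP}, which maps the $K$-group to a lattice of solutions. The precise statement is Gamma conjecture II of \cite{GGI}. For weak Fano toric orbifolds, Iritani identified the Stokes matrix with an intersection matrix of Lefschetz thimbles of the mirror, taken over straight half-lines. He remarked that the $K$-classes of these thimbles may be hard to compute \cite[Remark 4.13]{Iri}.

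A whole Stokes matrix $S$ is strongly constrained. For instance, the eigenvalues of $S^{-1}S^{\mathsf T}$ are roots of unity, which is the starting point of the classification of Cecotti and Vafa \cite{CV}. Here we ask \emph{``Which integral structures can be carried by a part of the spectrum?''} The answer is that all of them can, already in the toric case.

\begin{theorem}[Section \ref{sec:toric}]\label{thm:A}
For an upper unitriangular complex matrix $S$, the following are equivalent.
\begin{itemize}
\item[(a)] $S$ has integer entries.
\item[(b)] $S$ is a principal submatrix of a Stokes matrix of the small quantum cohomology of a toric Fano manifold.
\item[(c)] For all sufficiently large $a$, $S$ is a principal submatrix of a Stokes matrix of the weighted projective plane $\Proj(a,a+1,a(a+1))$ at a point of $H^2\oplus H^{<2}_{\rm orb}$.
\end{itemize}
In {\rm (b)} and {\rm (c)}, the point can be chosen arbitrarily close to the large radius limit.
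\end{theorem}

Note that $S$ appears among the thimbles over straight half-lines themselves, without any mutation or analytic continuation. Dimension two in (c) is optimal (Remark \ref{rem:sharp}).

Our second result concerns the morphisms between thimbles, with all their higher compositions. We call a subsequence of a mutation of an exceptional collection a \emph{block} of it. We call a full exceptional collection satisfying Gamma conjecture II a \emph{Stokes collection}. Let $\bV$ be a Stokes collection on the blow-up $\F_1$ of $\Proj^2$ at a point. Then $\bV^{\boxtimes k}$ is a Stokes collection on the toric Fano manifold $(\F_1)^k$.

\begin{theorem}[Section \ref{sec:hms}]\label{thm:B}
For a $\C$-linear exceptional collection $\bE$, the following are equivalent.
\begin{itemize}
\item[(a)] $\bE$ is defined over $\Q$.
\item[(b)] $\bE$ is a block of $\bV^{\boxtimes k}$ for some $k$.
\item[(c)] For some $k$, $\bE$ is isomorphic to a subsequence of a distinguished basis of thimbles in the Fukaya--Seidel category of $t_1^3+\dots+t_k^3$.
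\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:hms}
Let $X$ be a smooth projective variety over $\Q$ with a full exceptional collection. There are a Morsification $W$ of a Fermat cubic and a topological disc $\Delta\subset\C$ such that $D^b(X_\C)$ is equivalent to the derived Fukaya--Seidel category of $W$ over $\Delta$. The equivalence sends the given collection to Lefschetz thimbles.
\end{corollary}

This applies, for example, to all split flag varieties $G/P$, by \cite{SvdK}.

We should say plainly what is not achieved. The main open problem is to prove integrality of the Stokes data for an arbitrary $\cX$. We do not solve it, and we obtain no new case of Dubrovin's conjecture. The mirrors in Corollary \ref{cor:hms} are not canonical and have large dimension.

Several earlier realization theorems are close to ours. Rudolph \cite{Ru1,Ru2} realized every integral bilinear form as the Seifert form of a subsurface of the fibre of a torus link. This gives a sublattice of a Milnor lattice, whereas we need vanishing cycles along parallel half-lines. Orlov \cite{Orl} embedded every category with a full exceptional collection in the derived category of a tower of projective bundles, which is in general neither toric nor Fano. The idea of building Lagrangian discs from the chain complexes of finite polyhedra appears in Abouzaid--Seidel \cite{AS}, and Section \ref{subsec:Q} is a combinatorial relative of it. The passage to Fano manifolds uses the simplicial wedge construction \cite{BBCG}.

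Section 2 fixes conventions and recalls toric mirror symmetry. In Section 3 we produce all matrices, and all collections over $\Q$, from finite partially ordered sets. In Section 4 we straighten vanishing paths by Runge approximation. Sections 5 and 6 contain the proofs of the two theorems.

\section{Stokes matrices and Lefschetz thimbles}

\subsection{Mutations and blocks}
An \emph{exceptional collection} over a field $\Bbbk$ is a sequence $\bE=(E_1,\dots,E_N)$ in a $\Bbbk$-linear pretriangulated dg category with finite-dimensional $\Hom^\bullet$, such that $\Hom^\bullet(E_i,E_i)=\Bbbk$ and $\Hom^\bullet(E_j,E_i)=0$ for $j>i$. Two collections are \emph{isomorphic} if the full dg subcategories on them are quasi-equivalent, compatibly with the numbering. A collection over $\C$ is \emph{defined over $\Q$} if it is isomorphic to the scalar extension of a collection over $\Q$.

Mutations \cite{Bon} act on collections and on their Gram matrices $(\chi(E_i,E_j))$. We count shifts of objects, and the corresponding changes of sign, among the mutations. A \emph{block} of $\bE$ is a collection isomorphic to a subsequence of a mutation of $\bE$. A block of a matrix is a principal submatrix of one of its mutations.

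Exchanging two orthogonal neighbours is a mutation. So if a collection is indexed by a poset and has morphisms only in the increasing direction, its mutation class does not depend on the linear extension used to order it. This applies to $\bE\boxtimes\bF$ with the product order.

\begin{lemma}\label{lem:block}
{\rm (i)} A block of a block of $\bE$ is a block of $\bE$, and likewise for matrices.

{\rm (ii)} If $\bE'$ is a mutation of $\bE$, then $\bE'\boxtimes\bF$ is a mutation of $\bE\boxtimes\bF$.
\end{lemma}
\begin{proof}
(i) Move the members outside the subsequence to the front by left mutations. The subsequence is unchanged and becomes consecutive. Any mutation of it is then a mutation of the whole collection.

(ii) Order $\bE\boxtimes\bF$ so that each $\bE\boxtimes F_j$ is consecutive, and mutate these strings one at a time.
\end{proof}

\subsection{Seifert matrices}
We use Picard--Lefschetz theory as in \cite[Chapters 1, 2]{AGV}. Let $W$ be a holomorphic Morse function of $n$ variables with distinct critical values, which is a locally trivial fibration away from them. A distinguished system of paths gives vanishing cycles $\delta_i$. Their \emph{Seifert matrix} is the upper unitriangular matrix with entries $\pm\langle\delta_i,\delta_j\rangle$ for $i<j$. The sign depends only on $n$ and is normalized so that the following hold.
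\begin{itemize}
\item[(P1)] Changes of the paths and of the orientations act by mutations, and every mutation arises in this way.
\item[(P2)] $W$ and $W+w^2$ have the same Seifert matrix for the same paths and suitable orientations.
\item[(P3)] For a Morsification of $t_1^M+t_2^M$, some distinguished system has Seifert matrix $A_M\otimes A_M$. Here $A_M$ has size $M-1$, with $1$ on the diagonal, $-1$ just above it and $0$ elsewhere.
\end{itemize}

We also need a locality principle. Let $D\subset\C$ be a closed topological disc and $B$ a closed domain with smooth boundary in the source of $W$. A \emph{tube} over $D$ is a compact union $Z$ of components of $B\cap W^{-1}(D)$ such that $\partial B$ is transverse to the fibres along $Z$, and $W|_Z$ has no critical value on $\partial D$. The Milnor tube of a singularity is an example. By Ehresmann's theorem, $W|_Z$ is locally trivial away from its own critical values. A thimble constructed inside $Z$ is also a thimble of $W$. Hence:
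\begin{itemize}
\item[(P4)] For critical points in $Z$ and paths in $D$, the intersection numbers of the vanishing cycles can be computed in $Z$. They do not change when the paths cross critical values of points outside $Z$. They also do not change when the function, the tube and the paths are deformed continuously.
\end{itemize}

An angle $\theta$ is \emph{admissible} for $W$ if the numbers $\Im(e^{-\iu\theta}u_i)$ are distinct, where $u_i$ are the critical values. The half-lines $u_i+\R_{\ge0}e^{\iu\theta}$, joined far away, then form a distinguished system. We denote its Seifert matrix by $S(W,\theta)$. Seifert and Stokes matrices depend on a choice of signs of basis vectors, and we always allow a suitable choice.

\subsection{Mirrors of toric orbifolds}
Let $\cX$ be a Fano toric orbifold without generic stabilizer, with stacky fan spanned by $b_1,\dots,b_{m'}\in\Z^n$. Let $b_{m'+1},\dots,b_m$ be distinct nonzero lattice points in the interior of their convex hull. Assume that $b_1,\dots,b_m$ generate $\Z^n$. The mirror is
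\[
W_c(y)=\sum_{i=1}^m c_i\,y^{b_i},\qquad y\in(\C^*)^n,\quad c\in(\C^*)^m .
\]
Each proper face of the Newton polytope is a simplex containing no $b_i$ other than its vertices. So every $W_c$ is non-degenerate in the sense of Kouchnirenko, even if some $c_i$ with $i>m'$ vanish. In particular the critical points are isolated and their total multiplicity is constant.

For generic $c$, the function $W_c$ is Morse \cite[Proposition 3.10]{Iri}. Its critical values are also generically distinct. Indeed the differential in $c$ of the critical value at $y$ is $(y^{b_i})_i$, and this vector determines $y$.

\begin{theorem}[Iritani]\label{thm:iritani}
There is a multi-valued mirror map $c\mapsto\tau(c)\in H^2(\cX)\oplus H^{<2}_{\rm orb}(\cX)$ such that the eigenvalues of $E\circ_{\tau(c)}$ are the critical values of $W_c$. If these are distinct and $\theta$ is admissible, then $S(W_c,\theta)$ is the Stokes matrix of $\cX$ at $\tau(c)$ in the corresponding direction.
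\end{theorem}
\begin{proof}
For $c$ in an open set near the large radius limit, this is \cite[Proposition 4.8]{Iri} together with the discussion preceding \cite[Corollary 4.12]{Iri}. The mirror theorem assumed there is proved in \cite{Giv,CCIT}.

In our situation all parameters have positive degree. By homogeneity, the quantum product on $H^2\oplus H^{<2}_{\rm orb}$ and the non-logarithmic part of $\tau(c)$ are finite sums. So the equality of spectra holds for all $c$ by analytic continuation. Along a path on which the spectrum is simple, the two matrices undergo the same mutations, by isomonodromy \cite{Du99} and (P1).
\end{proof}

Replacing $c$ by $\kappa c$ with $\kappa>0$ does not change $S(W_c,\theta)$. By homogeneity, $\tau(\kappa c)$ tends to the large radius limit as $\kappa\to0$.

\section{Exceptional collections from partially ordered sets}

\subsection{Incidence categories}
Let $P$ be a finite poset. Let $D(P)$ be the bounded derived category of contravariant functors from $P$ to finite-dimensional $\Q$-vector spaces. The projective object $h_p$ takes the value $\Q$ on $\{p'\le p\}$ and $0$ elsewhere, and $\Hom^\bullet(h_p,G)=H^\bullet(G(p))$. The $h_p$ form a full exceptional collection $\bH(P)$, with $\Hom^\bullet(h_p,h_q)=\Q$ for $p\le q$ and $0$ otherwise. If $P$ is a subset of $P'$ with the induced order, then $\bH(P)$ is isomorphic to a subsequence of $\bH(P')$.

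The simple objects $s_p$, in decreasing order, form the dual collection. They are therefore a mutation of $\bH(P)$ \cite{Bon}. Inverting $[h_q]=\sum_{p\le q}[s_p]$ gives
\begin{equation}\label{eq:mobius}
\chi(s_q,s_p)=\mu_P(p,q),
\end{equation}
where $\mu_P$ is the M\"obius function. For a poset $Y$, let $e(Y)$ be the Euler characteristic of its order complex, with $e(\emptyset)=0$. Hall's theorem \cite[Section 3.8]{Sta} says that
\begin{equation}\label{eq:hall}
\mu_P(p,q)=e(\{r\;;\;p<r<q\})-1\qquad(p<q).
\end{equation}

\subsection{Integer matrices}

\begin{proposition}\label{prop:grid}
Every upper unitriangular integer matrix $S$ is a block of $A_M\otimes A_M$ for some $M$.
\end{proposition}
\begin{proof}
Let $N$ be the size of $S$. Give $\R^2$ the product order. Let $P\subset\R^2$ consist of the points $x_i=(i,i)$, $1\le i\le N$, and, for each $i<j$, of a finite set $Y_{ij}$ very close to the point
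\[
(i+3^{i-j},\ j-3^{i-j}).
\]
The open interval between $x_i$ and $x_j$ consists of the $x_l$ with $i<l<j$ and the $Y_{i'j'}$ with $i\le i'<j'\le j$. Let $R_{ij}$ be the complement of $Y_{ij}$ in this interval. Every point of $Y_{ij}$ has a smaller first co-ordinate and a larger second co-ordinate than every point of $R_{ij}$. So the two sets are incomparable, and \eqref{eq:hall} gives
\[
\mu_P(x_i,x_j)=e(Y_{ij})+e(R_{ij})-1 .
\]
The set $R_{ij}$ involves only those $Y_{i'j'}$ with $j'-i'<j-i$.

The number $e(Y_{ij})$ can be any integer. An antichain of $l\ge0$ points has $e=l$. An antichain of two points placed below an antichain of $l\ge1$ points has $e=2-l$. Both configurations fit in any small square. By induction on $j-i$, we can therefore arrange that
\[
\mu_P(x_i,x_j)=S_{N+1-j,\,N+1-i}\qquad(i<j).
\]
By \eqref{eq:mobius}, the Gram matrix of $(s_{x_N},\dots,s_{x_1})$ is $S$.

The poset $P$ is isomorphic to a subposet of a grid $\{1,\dots,M-1\}^2$. The simple objects of the grid have Gram matrix $A_M\otimes A_M$. Now apply Lemma \ref{lem:block} (i).
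\end{proof}

\subsection{Collections over $\Q$}\label{subsec:Q}
By a \emph{$P$-complex} we mean a finite simplicial complex $K$ with non-empty subcomplexes $K_p$, $p\in P$, such that $K_q\subset K_p$ for $p\le q$. The reduced chain complexes $\widetilde C_*(K_p;\Q)$ define an object $\widetilde C(K)$ of $D(P)$.

\begin{lemma}\label{lem:hurewicz}
Every $G\in D(P)$ is isomorphic, up to shift, to $\widetilde C(K)$ for some $P$-complex $K$.
\end{lemma}
\begin{proof}
Represent $G$ by a bounded complex of finite sums of the $h_p$. After a shift, its terms lie in homological degrees $m,\dots,2m-1$ for some $m\ge2$. Thus $G$ is built from $0$ by taking successive cones of morphisms
\[
\gamma\colon h_q[j-1]\to G',\qquad m\le j\le 2m-1 .
\]
We realize each stage by a $P$-complex in which every $K_p$ is $(m-1)$-connected. For the zero object, take $K=K_p=$ a point.

Suppose that $G'\cong\widetilde C(K)$. Then $\gamma$ is an element of $\widetilde H_{j-1}(K_q;\Q)$. Since $j-1\le2m-2$, the rational Hurewicz theorem \cite{KK} shows that some nonzero integer multiple $\nu\gamma$ is represented by a simplicial map from a triangulated $(j-1)$-sphere to $K_q$. Let $C\supset K_q$ be its simplicial mapping cone \cite[Section 2.C]{Hat}. Glue $C$ to $K$ along $K_q$, and put
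\[
K'=K\cup C,\qquad
K'_p=\begin{cases}K_p\cup C&\text{if }p\le q,\\ K_p&\text{otherwise.}\end{cases}
\]
This is a $P$-complex. Each $K'_p$ is $(m-1)$-connected because $j\ge m$. There is an exact sequence
\[
0\to\widetilde C(K)\to\widetilde C(K')\to h_q\otimes C_*(C,K_q;\Q)\to0 .
\]
The last term is quasi-isomorphic to $h_q[j]$, and the connecting morphism is $\pm\nu\gamma$. Hence $\widetilde C(K')$ is isomorphic to the cone of $\gamma$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $G\in D(P)$. There are a finite poset $P'$, containing $P$ as a lower set, and an object $L\in D(P')$ with the following properties. The sequence $(\bH(P),L)$ is a subsequence of a mutation of $\bH(P')$, and $L|_P\cong G$.
\end{lemma}
\begin{proof}
Take $K$ as in Lemma \ref{lem:hurewicz}. Let $Q$ be the set of simplices of $K$, including the empty one, ordered by reverse inclusion. On $P'=P\sqcup Q$, keep the two orders and declare $p<\sigma$ when $\sigma\in K_p$. This relation is transitive, because the $K_p$ are subcomplexes and decrease with $p$. We have $\bH(P')=(\bH(P),\bH(Q))$.

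Let $|\sigma|$ be the number of vertices of $\sigma$. Consider the complex
\[
L=\Bigl[\ \cdots\to\bigoplus_{|\sigma|=2}h_\sigma\to\bigoplus_{|\sigma|=1}h_\sigma\to h_\emptyset\ \Bigr]
\]
with the simplicial boundary as differential. It lies in the subcategory generated by $\bH(Q)$, which restriction to $Q$ identifies with $D(Q)$.

For $\sigma\in Q$, the complex $L(\sigma)$ is the augmented chain complex of the simplex $\sigma$. It is acyclic unless $\sigma=\emptyset$. So $L$ corresponds to the simple object $s_\emptyset\in D(Q)$, and it is a member of a mutation of $\bH(Q)$. For $p\in P$, the complex $L(p)$ is the augmented chain complex of $K_p$. Hence a shift of $L$ restricts to $G$.
\end{proof}

Let $\bA=\bH(\{0<1\})$ be the exceptional pair with a single morphism.

\begin{theorem}\label{thm:cube}
Every exceptional collection over $\Q$ is a block of $\bA^{\boxtimes k}$ for all sufficiently large $k$.
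\end{theorem}
\begin{proof}
We show by induction on $N$ that $(E_1,\dots,E_N)$ is a block of some $\bH(P)$. The case $N=1$ is clear. By induction we may regard $(E_1,\dots,E_{N-1})$ as a subsequence of a mutation of $\bH(P)$. Let $\mathcal T\subset D(P)$ be the subcategory which it generates.

The dg module $\Hom(-,E_N)$ over $\mathcal T$ is represented by an object $G\in\mathcal T$, since $\mathcal T$ is generated by an exceptional collection. A semiorthogonal decomposition is recovered from its components and its gluing bimodule \cite[Section 3]{Orl}. So $(E_1,\dots,E_N)$ is determined up to isomorphism by $(E_1,\dots,E_{N-1})$ and $G$.

Take $P'$ and $L$ from Lemma \ref{lem:extend}. Extension by zero embeds $D(P)$ in $D(P')$, and restriction to $P$ is its right adjoint. So the module $\Hom(-,L)$ over $\mathcal T$ is also represented by $G$. Therefore $(E_1,\dots,E_{N-1},L)$ is isomorphic to $(E_1,\dots,E_N)$. It is a block of $\bH(P')$ by Lemma \ref{lem:block} (i).

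Finally, $p\mapsto\{p'\le p\}$ embeds any finite poset in the cube $\{0<1\}^k$ for large $k$, and $\bH(\{0<1\}^k)=\bA^{\boxtimes k}$.
\end{proof}

\section{Straightening the vanishing paths}

By Proposition \ref{prop:grid}, every integer matrix $S$ is realized by vanishing cycles of a plane curve singularity. The paths, however, may be very complicated. We now make them straight at the cost of raising the degree.

\begin{proposition}\label{prop:straight}
Let $S$ be an upper unitriangular integer matrix. There are an integer $d$, a Morse polynomial
\[
F=t_1^d+t_2^d+(\text{terms of degree}<d)
\]
and an admissible angle $\theta$ such that $S$ is a principal submatrix of $S(F,\theta)$.
\end{proposition}

\begin{proof}
We may assume that $S$ has size $N\ge2$. Put $I=[1,N]\subset\C$. By a \emph{comb} we mean a distinguished system of paths starting at $1,\dots,N$ and otherwise contained in the open upper half-plane. Any two combs in a convex neighbourhood of $I$ are homotopic there, if the common end point is allowed to move.

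\emph{Step 1: a holomorphic model.}
By Proposition \ref{prop:grid}, (P1) and (P3), there is a polynomial Morsification $G$ of $t_1^M+t_2^M$, with Milnor tube $B\cap G^{-1}(D)$, such that $N$ of the paths of a distinguished system have Seifert matrix $S$. A regular neighbourhood of these $N$ paths is a disc containing no other critical values.

Any two distinguished systems of $N$ paths in discs are related by an orientation-preserving diffeomorphism. So there is a smooth embedded arc $\alpha\colon I\to\operatorname{int}D$ with two properties. First, the critical values on it are $\alpha(1),\dots,\alpha(N)$. Second, an orientation-preserving extension of $\alpha$ carries a comb to the chosen paths, up to homotopy.

Both properties survive a $C^1$-small change of $\alpha$ which fixes $\alpha(1),\dots,\alpha(N)$. So we may assume that $\alpha$ is a polynomial. It is then injective near a closed rectangle $\Omega_1$ containing $I$ in its interior. We take $\Omega_1$ so thin that $\alpha(\Omega_1)$ lies in $D$ and contains no further critical values. Put
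\[
Z_1=B\cap G^{-1}(\alpha(\Omega_1)),\qquad g=\alpha^{-1}\circ G .
\]
The function $g$ is holomorphic near $Z_1$, and $Z_1$ is a tube for $g$ over $\Omega_1$. Its critical points $p_1,\dots,p_N$ have values $1,\dots,N$, and a comb has Seifert matrix $S$.

\emph{Step 2: polynomial approximation.}
Fix a closed rectangle $\Omega\subset\operatorname{int}\Omega_1$ containing $I$ in its interior. Consider bounded holomorphic functions on a small neighbourhood of $Z_1$, with the supremum norm. There is an open ball $\cN$ around $g$ such that, for every $h\in\cN$, the set $Z_1\cap h^{-1}(\Omega)$ is a tube for $h$ with exactly $N$ critical points, all non-degenerate.

By Runge's theorem, $\alpha^{-1}$ is a uniform limit of polynomials $\varphi$ near the closed Jordan domain $\alpha(\Omega_1)$. Put
\[
F_0=\varphi\circ G+\eta\,(t_1^d+t_2^d)+R,\qquad d>\max\{\deg(\varphi\circ G),\,2N\},\quad\eta\ne0 .
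\]
Here $R$ is an interpolation polynomial of degree $<2N$, chosen so that $F_0$ and $g$ have the same $1$-jets at $p_1,\dots,p_N$. It can be taken to depend linearly on the errors which it corrects. So $F_0\in\cN$ if we first choose $\varphi$ close to $\alpha^{-1}$, then $d$, and then $\eta$ small.

The segment from $g$ to $F_0$ lies in $\cN$. Along it, the critical points $p_i$ and their values are constant. By (P4), a comb in $\Omega$ has Seifert matrix $S$ for the tube of $F_0$.

\emph{Step 3: the choice of direction.}
We have no control over the other critical values of $F_0$. However, there are only finitely many, because the top-degree form of $F_0$ has an isolated singularity. So for small $\theta>0$, the half-strip
\[
H=I+\R_{\ge0}\,e^{\iu\theta}
\]
contains no critical value of $F_0$ outside $I$. Fix a real number $x>N$ in the interior of $\Omega$. Take $\theta$ so small that, in addition, $H\cap\{\Re\le x\}\subset\operatorname{int}\Omega$. The convex set $H\cap\{\Re\ge x\}$ has positive distance from all critical values.

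Let $F\in\cN$ be a very small perturbation of the lower-order terms of $F_0$ which is Morse with distinct critical values. Move $\theta$ very slightly so that it is admissible. Consider the $N$ half-lines issuing from the critical values of the tube. In the region $\Re\ge x$ there is no critical value between them. So we can cut them at $\Re=x$ and join them there without changing any intersection number.

The resulting paths lie in $\Omega$ and are a small deformation of a comb. Other critical values of $F$ may lie between these paths, but they come from points outside the tube. By (P4), the corresponding principal submatrix of $S(F,\theta)$ is $S$. Rescaling $t$ makes $\eta=1$.
\end{proof}

\section{Universality for toric orbifolds}\label{sec:toric}

\subsection{A local criterion}
Consider a holomorphic family $W_c$ of Laurent polynomials as in Section 2.3. We allow a constant term, which only translates the critical values. We also allow the coefficients of interior monomials to vanish. Write $j^d$ for the $d$-jet at $t=0$.

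\begin{definition}
The family is \emph{$d$-rich} if there are a parameter $c^0$ and a point $y^0$ with the following property. In local co-ordinates $(t,w)$ centred at $y^0$ and depending holomorphically on $c$,
\[
W_c=f_c(t_1,t_2)+w_1^2+\dots+w_{n-2}^2,
\]
where $j^df_{c^0}=t_1^d+t_2^d$ and the map $c\mapsto j^df_c$ is a submersion at $c^0$.
\end{definition}

\begin{lemma}\label{lem:rich}
Let $F$, $d$, $\theta$ be as in Proposition \ref{prop:straight}. If the mirror of $\cX$ contains a $d$-rich family, then $S(F,\theta)$ is a principal submatrix of a Stokes matrix of $\cX$.
\end{lemma}
\begin{proof}
Move $\theta$ slightly, without changing $S(F,\theta)$, so that the half-line $\R_{>0}e^{\iu\theta}$ contains no critical value of $W_{c^0}$. For small $\epsilon>0$, choose parameters $c(\epsilon)\to c^0$ with
\[
j^df_{c(\epsilon)}=\epsilon^dF(t/\epsilon).
\]
Then $\epsilon^{-d}f_{c(\epsilon)}(\epsilon t)=F(t)+O(\epsilon)$ uniformly on compact sets.

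The Milnor number of $f_{c^0}$ is $(d-1)^2$, which is also the number of critical points of $F$. So the critical points of $f_{c(\epsilon)}$ in the Milnor ball are exactly those which come from $F$. Apply (P4) to a tube of $F$ over a large round disc. We find that the Morsification $f_{c(\epsilon)}$ has Seifert matrix $S(F,\theta)$ for the half-lines in direction $\theta$. By (P2), the same holds for $W_{c(\epsilon)}$ on a Milnor tube at $y^0$, over a fixed small disc $D$.

These half-lines lie within $O(\epsilon^d)$ of $\R_{\ge0}e^{\iu\theta}$. The critical values of $W_{c(\epsilon)}$ converge to those of $W_{c^0}$. Hence, for small $\epsilon$, the parts of the half-lines outside $\frac12D$ stay at a positive distance from all critical values, and no critical value lies between them.

Now perturb all the coefficients very slightly, so that they are nonzero, the function is Morse, and $\theta$ is admissible. Call the result $W_c$. By (P4), $S(F,\theta)$ is a principal submatrix of $S(W_c,\theta)$. We conclude by Theorem \ref{thm:iritani}.
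\end{proof}

\subsection{Weighted projective planes}

\begin{proposition}\label{prop:wpp}
For $a>d$, the mirror of $\Proj(a,a+1,a(a+1))$ contains a $d$-rich family.
\end{proposition}
\begin{proof}
The vectors $b_1=(a,0)$, $b_2=(0,a+1)$, $b_3=(-1,-1)$ generate $\Z^2$. They satisfy $(a+1)b_1+ab_2+a(a+1)b_3=0$, so they form the stacky fan of this plane. The points $b\in\Z_{\ge0}^2$ with co-ordinate sum $|b|\le d$ lie in the interior of their convex hull. So the mirror contains the family
\[
W_c=y_1^a+y_2^{a+1}+\frac1{y_1y_2}+\sum_{|b|\le d}c_b\,y^b .
\]
Put $t_i=y_i-1$. The map $c\mapsto j^dW_c$ is an affine isomorphism onto the space of $d$-jets.
\end{proof}

\subsection{Toric Fano manifolds}
The fan polytope of a toric Fano manifold has no nonzero interior lattice points. We obtain the missing monomials, with fractional exponents, by eliminating non-degenerate directions.

\begin{proposition}\label{prop:fano}
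For every $d$ there is a toric Fano manifold whose mirror contains a $d$-rich family.
\end{proposition}
\begin{proof}
Put $J=\binom{d+2}2$. Take a smooth projective toric surface whose primitive ray vectors $b_1,\dots,b_r$ lie on more than $J+d$ distinct lines. Let $D_1,\dots,D_r$ be its toric divisors. We claim that there are positive integers $m_1,\dots,m_r$ such that
\begin{itemize}
\item[(1)] $\sum_\rho m_\rho D_\rho$ is ample;
\item[(2)] no nonzero polynomial of degree $\le d$ vanishes at $r-1$ of the points $a_\rho=b_\rho/m_\rho$.
\end{itemize}
Positivity and (1) define a non-empty open cone, whose lattice points are Zariski dense. For each omitted index, (2) is a Zariski open condition on $(m_\rho)\in(\C^*)^r$. It remains to see that this condition can be satisfied.

At least $J+d$ lines remain after the omission. Choose points on them one at a time. Suppose that a nonzero polynomial of degree $\le d$ vanishes at the points chosen so far. It vanishes identically on at most $d$ lines. So we can choose a nonzero point on an unused line at which it does not vanish. Each step lowers the dimension of the space of vanishing polynomials, so at most $J$ steps are needed. This proves the claim.

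Write the surface as a quotient of $\C^r$ by $(\C^*)^{r-2}$ with weights $D_\rho$. Let $X$ be the quotient of $\bigoplus_\rho\C^{m_\rho}$ by the same torus, acting with weight $D_\rho$ on $\C^{m_\rho}$, for the stability condition $\sum m_\rho D_\rho$. A point is stable exactly when the set of its nonzero summands is the support of a stable point for the surface. Hence $X$ is a smooth projective toric variety with the same K\"ahler cone as the surface. Its first Chern class is $\sum m_\rho D_\rho$, so $X$ is Fano by (1).

The mirror of $X$ has one monomial for each pair $(\rho,j)$, $1\le j\le m_\rho$. Near the identity of the torus we can write these monomials as
\[
\exp\bigl(\langle a_\rho,t\rangle+v_{\rho,j}\bigr),\qquad t\in\C^2,\quad \sum_jv_{\rho,j}=0 .
\]
Indeed, the relations between them say precisely that their products over $j$ are of the form $e^{\langle b_\rho,t\rangle}$. Giving the same coefficient to all monomials with the same $\rho$, we obtain the family
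\[
W_c=\sum_\rho c_\rho\,e^{\langle a_\rho,t\rangle}\sum_je^{v_{\rho,j}},\qquad c\in(\C^*)^r .
\]
For fixed $c$ and $t$, the point $v=0$ is a non-degenerate critical point in $v$. By the Morse lemma with parameters, $W_c=f_c(t)+\sum w_i^2$ with
\[
f_c(t)=\sum_\rho m_\rho c_\rho\,e^{\langle a_\rho,t\rangle}.
\]

A linear form on $d$-jets is given by a polynomial $\pi(\partial_t)$ of degree $\le d$. It takes the value $\pi(a_\rho)$ on $e^{\langle a_\rho,t\rangle}$. So (2) says that the linear map $c\mapsto j^df_c$ is surjective, even on each hyperplane $c_\rho=0$. It follows that no fibre of this map is contained in such a hyperplane. Hence the fibre over $t_1^d+t_2^d$ contains a point $c^0\in(\C^*)^r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Proposition \ref{prop:straight}, Lemma \ref{lem:rich} and Propositions \ref{prop:wpp} and \ref{prop:fano} show that (a) implies (b) and (c). The scaling $c\mapsto\kappa c$ moves the point towards the large radius limit.

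Conversely, by Theorem \ref{thm:iritani} the Stokes matrix is integral at some point of $H^2\oplus H^{<2}_{\rm orb}$. The points with simple spectrum form a connected set. So every other Stokes matrix on this space is a mutation of that one, and is integral. \qed

\begin{remark}\label{rem:sharp}
Dimension two is the least possible. For a toric orbifold curve the vanishing cycles are $0$-spheres, so all entries of a Stokes matrix have absolute value at most $2$. One also cannot replace ``principal submatrix'' by ``matrix''. For $S=\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$, the eigenvalues of $S^{-1}S^{\mathsf T}$ are not roots of unity.
\end{remark}

\section{Stokes collections and homological mirror symmetry}\label{sec:hms}

We use the following known results.
\begin{itemize}
\item[(K1)] Gamma conjecture II holds for $\F_1$ \cite{FZ,HKLS}. That is, at a point with simple spectrum and for an admissible direction, the solutions with the standard exponential asymptotics at $z=0$ are the $\hGamma$-integral solutions attached to a full exceptional collection $\bV$.
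\item[(K2)] Any two full exceptional collections on a del Pezzo surface are related by mutations \cite{KO}.
\item[(K3)] For a suitable distinguished basis, the directed Fukaya category of $t_1^3+\dots+t_k^3$ is quasi-equivalent, up to shifts, to the category on $\bA^{\boxtimes k}\otimes\C$ \cite{FU}.
\item[(K4)] Changes of distinguished basis act on the thimbles by mutations, and every mutation arises in this way \cite{Sei}.
\end{itemize}

The quantum connection of a product is the tensor product of those of the factors, and the $\hGamma$-class is multiplicative. A tensor product of solutions with standard asymptotics again has standard asymptotics. Rescale the spectra of the $k$ factors by generic positive numbers, using the flow along $c_1$. Then the spectrum of the product is simple and the direction stays admissible. So $\bV^{\boxtimes k}$ is a Stokes collection on $(\F_1)^k$, as stated in the introduction.

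\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $C\subset\F_1$ be the exceptional curve and $H$ the pull-back of a line. By (K2), $\bV$ is a mutation of
\[
\bV_0=(\mathcal O,\ \mathcal O(C),\ \mathcal O(H),\ \mathcal O(2H)).
\]
By Lemma \ref{lem:block} (ii), $\bV^{\boxtimes k}$ is a mutation of $\bV_0^{\boxtimes k}$. Since $\Hom^\bullet(\mathcal O,\mathcal O(C))=\C$, the collection $\bA^{\boxtimes k}\otimes\C$ is a subsequence of $\bV_0^{\boxtimes k}$. So Theorem \ref{thm:cube} shows that (a) implies (b). Together with (K3) and (K4), it also shows that (a) implies (c).

Conversely, $\bV_0^{\boxtimes k}$ and $\bA^{\boxtimes k}\otimes\C$ are defined over $\Q$. Mutations commute with extension of scalars. So all their blocks are defined over $\Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hms}]
Apply Theorem \ref{thm:B} (c) to the given collection. Let $\Delta$ be a regular neighbourhood of the union of the corresponding vanishing paths. It is a disc containing no other critical values, and these paths form a distinguished system in it. So the directed Fukaya category of $W$ over $\Delta$ is the category on the given collection. Its triangulated envelope is $D^b(X_\C)$, because the collection is full.
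\end{proof}

\begin{remark}
In contrast with Theorem \ref{thm:A} (c), the dimension in Theorem \ref{thm:B} (b) cannot be bounded, whichever smooth projective varieties $Y$ are used. A block generates an admissible subcategory of $D^b(Y)$, whose Rouquier dimension is at most $2\dim Y$. On the other hand, $D^b(\Proj^N)$ has Rouquier dimension $N$ \cite{Rou}.
\end{remark}

\end{document}
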